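# Two moments are the threshold for efficient estimation in high-dimensional generalized linear models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wei's thesis shows that a convex program attains the minimax rate over an $\ell_1$-ball in a generalized linear model when the covariates have more than 15 moments. We show that two moments suffice. One convex program gives the minimax rate on $\ell_q$-balls for $0\le q\le1$, with exponential confidence. For sparse vectors it gives squared error of order $s\log(ed/s)/n$ once $n\gtrsim s\log(ed/s)$. Conversely, under the planted clique conjecture, for every $p<2$ no polynomial-time estimator attains the $\ell_1$-ball rate with $p$ moments, although exhaustive search does so for every $p>1$. We also show that three moments suffice for heavy-tailed heteroscedastic noise, and we give a computational barrier to sub-Gaussian confidence bounds.

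## 1. Setting and previous results

We observe $n$ independent copies of $(x,y)\in\mathbb R^d\times\mathbb R$. For $p>1$ and $\kappa\in(0,1]$, write $x\in\mathcal D_p(\kappa)$ if
$$
\mathbb E|\langle x,v\rangle|\ge\kappa\|v\|_2,\qquad (\mathbb E|\langle x,v\rangle|^p)^{1/p}\le\|v\|_2\qquad\text{for all }v.
$$

In the generalized linear model (GLM) of [1], the law of $y$ given $x$ is $P_z$ with $z=\langle x,\theta_*\rangle$, where
$$
dP_z(y)=\exp\{(yz-g(z))/\phi\}\,d\mu(y),\qquad 0<g''\le D_{\max}.\tag{1}
$$
The family $(P_z)_{z\in\mathbb R}$ is known. In the Gaussian linear model, in the usual high-dimensional range, the minimax squared error is of order $\sigma R\sqrt{\log d/n}$ over $\|\theta_*\|_1\le R$. Over $s$-sparse vectors it is of order $\sigma^2s\log(ed/s)/n$ [10].

The main theorem of the thesis [1, Theorem 2.2.2] attains the $\ell_1$-ball rate, and its Theorem 2.2.5 gives the rate $s\log d/n$. Both assume more than 15 moments for each coordinate of $x$, and both have polynomial deviation tails. They also assume bounded fourth moments and nondegenerate variance in every direction. After rescaling, this implies $x\in\mathcal D_4(\kappa)$, by Hölder's inequality in the form
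$$
\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}.\tag{2}
$$

The strongest other polynomial-time results that I know of are as follows.

| Work | Moments of $x$ | Restrictions or losses |
|---|---|---|
| Lecué–Mendelson [2] | order $\log d$ | linear model |
| Fan–Wang–Zhu [3], Zhu–Zhou [4] | 4 | bounded $\ell_1$ norm, $n\gtrsim s^2\log d$ |
| Liu–Li–Caramanis [5], Merad–Gaïffas [6] | 4 for least squares | logarithmic loss from sample splitting |
| Sasai–Fujisawa [7] | 4 | linear model, sample size depends on the size of $\theta_*$ |
| Zhou–Zhang–Zhang–Wang [8] | more than 2 (linear), 2 (logistic) | exact sparsity, effective sample size $n/\log s$, sample complexity in the linear model governed by the tail index |

Median-of-means procedures [9] give bounds in which the confidence term is additive, but no polynomial-time algorithm is known for them. For linear regression, Sasai and Fujisawa ask whether a tractable estimator can have such a bound. They also ask for a guarantee that is independent of the size of $\theta_*$ and gives exact recovery as the noise vanishes.

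## 2. Results

Write $[a]_h=\max(-h,\min(a,h))$, applied coordinatewise to vectors. Let $\mathbb E_n$ denote the sample average. Auxiliary notation is local to each section.

### 2.1 Two moments suffice

Let $\ell(z,y)$ be convex and 1-Lipschitz in $z$. Put $z_*=\langle x,\theta_*\rangle$ and
$$
\Gamma(x,u)=\mathbb E[\ell(z_*+u,y)-\ell(z_*,y)\mid x].
$$
For $\alpha\in(0,1]$ and $\sigma>0$, call $\ell$ **$(\alpha,\sigma)$-calibrated** if $\Gamma\ge0$ and there is a set $\mathcal G$ with $\mathbb P(x\notin\mathcal G)\le\kappa^2/16$ such that
$$
\Gamma(x,u)\ge\alpha\min(u^2/\sigma,|u|)\qquad(x\in\mathcal G,\ u\in\mathbb R).
$$

Every model (1) has such a loss.

**Lemma 1.** Let $x\in\mathcal D_2(\kappa)$.

(a) In model (1), set
$$
\psi(z,y)=P_z(Y>y)-P_z(Y<y),\qquad \ell(z,y)=\int_0^z\psi(u,y)\,du .
$$
This loss is calibrated with $\sigma=\sqrt{\phi/D_{\max}}$ and $\alpha=(D_{\min}/D_{\max})^3/576$. Here $D_{\min}=\min\{g''(z):|z|\le4\|\theta_*\|_2/\kappa\}$.

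(b) Suppose $y=z_*+\xi$, where, given $x$, the noise has median zero and a density at least $1/(8\sigma)$ on $[-\sigma,\sigma]$. Then $|z-y|$ is $(1/16,\sigma)$-calibrated.

(c) Suppose $y=z_*+\xi$, where, given $x$, the noise is symmetric and $\mathbb P(|\xi|\le\sigma\mid x)\ge1/2$. Then the Huber loss with derivative $[(z-y)/(2\sigma)]_1$ is $(1/16,\sigma)$-calibrated.

For $\Lambda\ge1$, set $\tau=\sqrt{n/\Lambda}$ and $\tilde x=[x]_\tau$. Our estimator is
$$
\hat\theta\in\arg\min_\theta F(\theta),\qquad F(\theta)=\mathbb E_n\,\ell(\langle\tilde x,\theta\rangle,y)+\frac{80}{\tau}\|\theta\|_1.\tag{3}
$$
This is a convex program. In case (a), its subgradients require only the distribution function of $P_z$.

**Theorem 1.** Let $x\in\mathcal D_2(\kappa)$, let $\ell$ be $(\alpha,\sigma)$-calibrated, and put $K=2\cdot10^4/(\alpha\kappa^4)$. Fix a real $s>0$ and a set $S\subseteq[d]$ with $|S|\le s$. Suppose that
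$$
de^{-\Lambda}\le\max(s,1),\qquad n\ge K^2s\Lambda .
$$
Then, with probability at least $1-e^{-\Lambda}$, minimizers in (3) exist and all satisfy
$$
\|\hat\theta-\theta_*\|_2\le r:=\max\Big\{K\sigma\sqrt{\frac{s\Lambda}{n}},\ \frac{\|(\theta_*)_{S^c}\|_1}{\sqrt s}\Big\},\qquad\|\hat\theta-\theta_*\|_1\le8\sqrt s\,r .
$$

**Corollary 1.** Let $x$ and $\ell$ be as in Theorem 1, and let $t\ge0$.

(a) Let $\sum_j|\theta_{*j}|^q\le R_q$ with $0<q\le1$, and take $\Lambda=\log(ed)+t$. With probability at least $1-e^{-\Lambda}$,
$$
\|\hat\theta-\theta_*\|_2^2\le R_q\big(K\sigma\sqrt{\Lambda/n}\big)^{2-q},
$$
provided the right side is at most $\sigma^2$. In particular, if $\|\theta_*\|_1\le R$ and $n\ge K^2R^2\Lambda/\sigma^2$, then
$$
\|\hat\theta-\theta_*\|_2^2\le K\sigma R\sqrt{\frac{\log(ed)+t}{n}} .
$$
The estimator uses neither $q$ nor the radius.

(b) Let $\theta_*$ be $s$-sparse, $1\le s\le d$, and take $\Lambda=\log(ed/s)+t$. If $n\ge K^2s\Lambda$, then $\|\hat\theta-\theta_*\|_2^2\le K^2\sigma^2s\Lambda/n$ with probability at least $1-e^{-\Lambda}$.

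(c) In the noiseless linear model, take $\ell=|z-y|$, $\Lambda$ as in (b), and $n\ge(640/\kappa)^2s\Lambda$. With probability at least $1-2e^{-\Lambda}$, the linear program (3) recovers all $s$-sparse vectors exactly.

Parts (a) and (b) strengthen both theorems of [1]. Two moments replace $15+\delta$, the deviations are exponential, and curvature is needed only at scale $\|\theta_*\|_2$ instead of $\|\theta_*\|_1$.

In the linear models of Lemma 1(b,c), the sparse bound is independent of the size of $\theta_*$ and vanishes with $\sigma$, as asked in [7]. If $x$ is centered, arbitrary noise independent of $x$ reduces to Lemma 1(c) by differencing pairs of observations. Part (c) contrasts with basis pursuit, which needs nearly $\log d$ moments [2].

### 2.2 Three moments suffice for general heavy-tailed noise

The next result drops the exponential family, and assumes neither symmetry nor independence of the noise.

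**Theorem 2.** Let $x\in\mathcal D_3(\kappa)$ and $y=g'(\langle x,\theta_*\rangle)+\xi$, where $g''$ is continuous and $0<g''\le1$. Assume $\|\theta_*\|_2\le r_0$ and
$$
\mathbb E[\xi\mid x]=0,\qquad\mathbb E\xi^2\le\sigma^2,\qquad\mathbb E\xi^2\langle x,v\rangle^2\le\sigma^2\|v\|_2^2\quad\text{for all }v.
$$
Let $\Lambda=\log(ed)+t$. There is an $O(nd)$-time algorithm, given these parameters and $R$ or $s$, such that with probability at least $1-e^{-t}$,
$$
\|\hat\theta-\theta_*\|_2^2\le C\begin{cases}\sigma R\sqrt{\Lambda/n}+R^2\Lambda/n&\text{if }\|\theta_*\|_1\le R,\\ (\sigma^2+r_0^2)\,s\Lambda/n&\text{if }\|\theta_*\|_0\le s.\end{cases}
$$
Here $C$ depends only on $\kappa$ and $D_0=\min\{g''(z):|z|\le8r_0/\kappa\}$.

After rescaling, the moment assumptions of [1] imply those of Theorem 2, by Cauchy–Schwarz.

### 2.3 Two moments are necessary for polynomial time

Each hypothesis below says that no randomized polynomial-time test has a sum of error probabilities with $\limsup<1$.

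- **PC (planted clique).** For each fixed $\gamma\in(0,1/2)$: testing $G(2n,1/2)$ against the same graph with a random planted clique of size $\lfloor n^{1/2-\gamma}\rfloor$.
- **BPC.** Testing an $n\times n^2$ matrix of fair bits against the same matrix with a random planted all-ones submatrix of size $\lfloor n^{0.4}\rfloor\times\lfloor n^{0.7}\rfloor$. This is one instance of the bipartite planted clique conjecture [14].

As is customary in such reductions, real arithmetic and Gaussian sampling have unit cost. We consider logistic regression, $\mathbb P(y\mid x)=(1+e^{-y\langle x,\theta_*\rangle})^{-1}$ for $y=\pm1$. Up to the coding of the labels, this is a case of (1). Let $\mathcal L_p$ be the class of such models with $\mathbb Ex=0$, $x\in\mathcal D_p(1/(4\sqrt p))$ and $\|\theta_*\|_2\le1$.

**Theorem 3.**

(a) Assume PC. Fix $p\in(1,2)$ and let $\gamma=(1/p-1/2)/20$. No polynomial-time estimator, even given $R$, achieves
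$$
\|\hat\theta-\theta_*\|_2^2\le n^\gamma R\sqrt{\log d/n}
$$
with probability at least $2/3$ on all models in $\mathcal L_p$ with $\|\theta_*\|_1\le R$.

(b) Assume BPC and fix any finite $p\ge2$. No polynomial-time estimator, even given $s,R,t$, achieves
$$
\|\hat\theta-\theta_*\|_2^2\le n^{0.04}\Big(\frac{s\log d}{n}+R\sqrt{\frac{\log d}{n}}+\frac tn\Big)
$$
with probability at least $1-e^{-t}$ on all models in $\mathcal L_p$ with $\|\theta_*\|_0\le s$ and $\|\theta_*\|_1\le R$.

The hard instances have $d=n^{O(1)}$, $R\ge1$ and $R^2\log d=o(n)$. In (b) they also have $s\log d+t=o(n)$.

Thus the moment order in Corollary 1(a) is optimal for efficient estimators. Part (b) gives a conditional negative answer to the logistic version of the confidence question in [7]. Both barriers are purely computational:

**Proposition 4.** For every $p>1$ and integer $s\ge1$, there is an estimator that satisfies, on $\mathcal L_p$ and with probability at least $1-e^{-t}$,
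$$
\|\hat\theta-\theta_*\|_2^2\le C_p\Big(\frac{s\log(ed)+t}{n}+\min_{\|\theta\|_0\le s}\|\theta-\theta_*\|_2^2\Big).
$$

The last term is at most $\|\theta_*\|_1^2/s$. For $R\ge1$ and $n\ge\log(ed)$, the choice $s=\lceil R\sqrt{n/\log(ed)}\rceil$ therefore gives the $\ell_1$-ball rate plus $t/n$.

**Borrowed ideas.** Covariate clipping comes from [1, 3, 4], and our clipping level appears with the Huber loss in [7]. Localization for convex Lipschitz losses follows [11]. The score $\psi$ is, up to sign, the residual of Li and Shepherd [12]. Theorem 2 builds on robust gradient methods [5, 6]. The reduction uses rejection kernels [13] and the idea of rotating a planted submatrix into an imbalanced mixture [14]. Proposition 4 is a regression-depth argument in the spirit of [17].

## 3. Proofs for two moments

### Proof of Lemma 1

We have $\Gamma(x,u)=\int_0^ua(w)\,dw$, where $a(w)=\mathbb E[\partial_z\ell(z_*+w,y)\mid x]$ is nondecreasing. If $a(u)$ has the sign of $u$, then $\Gamma(x,u)\ge|u|\,|a(u/2)|/2$. So it suffices to check this sign condition and, on $\mathcal G$,
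$$
|a(u)|\ge4\alpha\min(|u|/\sigma,1).\tag{4}
$$
In (b) and (c), $a$ changes sign at $0$ and has slope at least $1/(4\sigma)$ on $[-\sigma,\sigma]$. This gives (4) for all $x$.

For (a), recall that $P_z$ has mean $g'(z)$ and variance $\phi g''(z)$. For $|f|\le1$, differentiating (1) gives
$$
\frac d{dz}\mathbb E_zf=\frac{\operatorname{Cov}_z(f,Y)}\phi,\qquad\Big|\frac{d^2}{dz^2}\mathbb E_zf\Big|=\frac{|\mathbb E_z[f\,((Y-g'(z))^2-\phi g''(z))]|}{\phi^2}\le\frac2{\sigma^2}.
$$
The covariance is nonnegative when $f$ is nondecreasing. Hence $\psi(z,y)=\mathbb E_z\operatorname{sign}(Y-y)$ is nondecreasing in $z$, and $\ell$ is convex and 1-Lipschitz.

Let $Y,Y'$ be independent with law $P_{z_*}$, and let $W=Y-Y'$. Apply the displayed formulas to $f(Y)=\mathbb E[\operatorname{sign}(Y-Y')\mid Y]$. We obtain
$$
a(0)=0,\qquad a'(0)=\mathbb E|W|/(2\phi),\qquad|a''|\le2/\sigma^2 .
$$
Since $g''\le D_{\max}$, we have $\mathbb Ee^{tW}\le e^{\phi D_{\max}t^2}$. Integrating the resulting tail bound gives $\mathbb EW^4\le64\phi^2D_{\max}^2$.

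Take $\mathcal G=\{|z_*|\le4\|\theta_*\|_2/\kappa\}$, which has the required probability by Chebyshev's inequality. On $\mathcal G$ we have $\mathbb EW^2\ge2\phi D_{\min}$. By (2), $a'(0)\ge b/\sigma$ with $b=(D_{\min}/D_{\max})^{3/2}/6$. Taylor's formula gives $|a(u)|\ge b|u|/(2\sigma)$ for $|u|\le b\sigma/2$. By monotonicity, (4) holds with $\alpha=b^2/16$. ∎

### A deviation bound

For $r>0$, put $\rho=8\sqrt s\,r$ and $T=\{v:\|v\|_1\le\rho,\ \|v\|_2\le r\}$.

**Lemma 2.** Suppose $\mathbb Ex_j^2\le1$ for all $j$, and $de^{-\Lambda}\le\max(s,1)$. Let $Z_v=\varphi(\langle\tilde x,v\rangle;x,y)$, where $\varphi(\cdot\,;x,y)$ is 1-Lipschitz and vanishes at $0$. With probability at least $1-e^{-\Lambda}$,
$$
W:=\sup_{v\in T}|(\mathbb E_n-\mathbb E)Z_v|\le37\rho/\tau .
$$

*Proof.* Let $\zeta=n^{-1}\sum_i\epsilon_i\tilde x_i$, with independent Rademacher signs $\epsilon_i$. Since $\cosh u\le1+u^2$ on $[-1,1]$ and $n/\tau=\Lambda\tau$,
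$$
\mathbb Ee^{\pm\Lambda\tau\zeta_j}=(\mathbb E\cosh(\tilde x_j/\tau))^n\le e^\Lambda .
$$
Thus $\mathbb P(\tau|\zeta_j|>2+a)\le2e^{-\Lambda-a}$ for $a\ge0$, and so $\mathbb E(\tau|\zeta_j|-2)_+^2\le4e^{-\Lambda}$. Splitting each coordinate at level 2 gives
$$
\tau\,\mathbb E\sup_{v\in T}|\langle\zeta,v\rangle|\le2\rho+2\min(r,\rho)\sqrt{de^{-\Lambda}}\le4\rho .
$$
Symmetrization and contraction each cost a factor 2, so $\mathbb EW\le16\rho/\tau$.

For centered functions bounded by $b$ with variance at most $V$, Bousquet's inequality [15, Theorem 12.5] implies that, with probability at least $1-e^{-\Lambda}$,
$$
W\le2\mathbb EW+\sqrt{2V\Lambda/n}+4b\Lambda/(3n).
$$
Here we may take $V=\rho^2$ and $b=2\tau\rho$. Finally, $32+\sqrt2+8/3<37$. ∎

### Proof of Theorem 1

The idea is that clipping on $S$ affects few observations. A Lipschitz loss limits their influence however large $\theta_*$ is.

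Take $r$ as in the theorem, and let
$$
Z_v=\ell(\langle\tilde x,\theta_*+v\rangle,y)-\ell(\langle\tilde x,\theta_*\rangle,y),\qquad e=x-\tilde x .
$$
Since $|e_j|\le x_j^2/(4\tau)$, for every $w$ we have
$$
\mathbb E|\langle e,w\rangle|\le\|w\|_1/(4\tau).\tag{5}
$$
Let $O$ be the event that $|x_j|>\tau$ for some $j\in S$. Then $\mathbb P(O)\le s/\tau^2\le\kappa^2/16$.

On $O$, we have $Z_v\ge-|\langle x,v\rangle|-|\langle e,v\rangle|$. On $O^c$, we have $e_S=0$, so
$$
Z_v\ge\ell(z_*+\langle x,v\rangle,y)-\ell(z_*,y)-|\langle e,v\rangle|-2|\langle e,(\theta_*)_{S^c}\rangle| .
$$
For $v\in T$, Cauchy–Schwarz gives $\mathbb E|\langle x,v\rangle|1_O\le\sqrt s\,r/\tau$. Using (5) and $\|(\theta_*)_{S^c}\|_1\le\sqrt s\,r$, we get
$$
\mathbb EZ_v\ge Q(v)-\rho/\tau,\qquad Q(v):=\mathbb E[\Gamma(x,\langle x,v\rangle)1_{O^c}]\ge0 .
$$

By the Paley–Zygmund inequality, $|\langle x,v\rangle|\ge\kappa\|v\|_2/2$ with probability at least $\kappa^2/4$. This event meets $\{x\in\mathcal G\}\cap O^c$ in probability at least $\kappa^2/8$. Therefore
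$$
Q(v)\ge\frac{\alpha\kappa^4}{32}\min(\|v\|_2^2/\sigma,\|v\|_2).\tag{6}
$$

For $v\in T$, the penalty satisfies
$$
\|\theta_*+v\|_1-\|\theta_*\|_1\ge\|v\|_1-2\|v_S\|_1-2\|(\theta_*)_{S^c}\|_1\ge\|v\|_1-\rho/2.\tag{7}
$$
Hence, on the event of Lemma 2,
$$
F(\theta_*+v)-F(\theta_*)\ge Q(v)+(80\|v\|_1-78\rho)/\tau\qquad(v\in T).
$$

The right side is positive when $\|v\|_1=\rho$. When $\|v\|_2=r$, the hypotheses give $\min(r/\sigma,1)\ge K\sqrt s/\tau$. Then (6) gives $Q(v)\ge625\sqrt s\,r/\tau$, whereas $78\rho=624\sqrt s\,r$.

So $F(\theta_*+v)-F(\theta_*)\ge\sqrt s\,r/\tau$ on the whole boundary of $T$. By convexity, the same holds outside $T$. Thus minimizers exist and lie in $\theta_*+T$. So does every point whose optimization error is less than $\sqrt s\,r/\tau$. ∎

### Proof of Corollary 1

For (a), put $u=K\sigma/\tau$, $S=\{j:|\theta_{*j}|>u\}$ and $s=R_qu^{-q}$. Then $|S|\le s$ and $\|(\theta_*)_{S^c}\|_1\le su$. Hence $r^2=su^2=R_qu^{2-q}$, and the sample-size condition reads $r^2\le\sigma^2$.

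For (b), take $S$ to be the support of $\theta_*$.

For (c), let $N_j=\#\{i:|x_{ij}|>\tau\}$. This is binomial with mean at most $\Lambda$, so
$$
\mathbb E(N_j-4\Lambda)_+\le\mathbb Ee^{N_j-4\Lambda}\le e^{-2\Lambda}.
$$
By Markov's inequality, $\sum_j(N_j-4\Lambda)_+\le s$ with probability at least $1-e^{-\Lambda}$. On this event, for every support of size at most $s$, at most $5s\Lambda$ rows are clipped on that support.

Take $r=1$, $u=\tau/\sqrt s$ and $\varphi(a)=|a|-2(|a|-u)_+$. On a row not clipped on the support, the loss increment is $|\langle\tilde x_i,v\rangle|\ge\varphi(\langle\tilde x_i,v\rangle)$. On any other row it is at least $-|\langle\tilde x_i,v\rangle|\ge\varphi(\langle\tilde x_i,v\rangle)-2u$. By (5), for $v\in T$,
$$
\mathbb E\varphi(\langle\tilde x,v\rangle)\ge\kappa\|v\|_2-1/(2u)-\rho/(4\tau).
$$
The function $\varphi$ does not depend on $\theta_*$. So Lemma 2 and (7) give, simultaneously for all $s$-sparse $\theta_*$ and all $v\in T$,
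$$
F(\theta_*+v)-F(\theta_*)\ge\kappa\|v\|_2+(80\|v\|_1-79\rho)/\tau .
$$
This is positive on the boundary of $T$, because $\kappa\ge640\sqrt s/\tau$. Thus the error is at most 1 for every $s$-sparse signal. Multiplying the signal by $c>0$ multiplies the minimizers by $c$. Letting $c\to\infty$ shows that the error is zero. ∎

## 4. Proof of Theorem 2

We use thresholded gradient steps on fresh samples, clipping the residual at a level tied to the current error. Put $\gamma=D_0\kappa^4/192$. In the $\ell_1$ case we may assume $r_0\le R$.

**Population step.** Suppose $v=\theta_*-\theta$ satisfies $\|v\|_2\le r\le r_0$. The residual is
$$
e=y-g'(\langle x,\theta\rangle)=\xi+\Delta,\qquad\Delta=w(x)\langle x,v\rangle,\qquad0\le w\le1 .
$$
Outside an event of probability $\kappa^2/8$, both $|\langle x,\theta\rangle|$ and $|\langle x,\theta_*\rangle|$ are at most $8r_0/\kappa$, so $w\ge D_0$.

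Let $H=\mathbb E[wxx^\top]$. Then $0\preceq H\preceq I$ and $\mathbb E[xe]=Hv$. As in (6), $\langle Hv,v\rangle\ge6\gamma\|v\|_2^2$. Since $H^2\preceq H$, it follows that $\|v-Hv\|_2\le(1-3\gamma)r$.

**Clipping.** Set $h=(\sigma^2+r^2)/(\gamma r)$ and $G=\mathbb E[x[e]_h]$. We have $|e-[e]_h|\le(\xi^2+\Delta^2)/(2h)$. For a unit vector $u$, Cauchy–Schwarz gives $\mathbb E|\langle x,u\rangle|\xi^2\le\sigma^2$. The third-moment bound gives $\mathbb E|\langle x,u\rangle|\Delta^2\le r^2$. Hence $\|G-Hv\|_2\le\gamma r$, and
$$
\|G-v\|_2\le(1-2\gamma)r .
$$
Also $[e]_h^2\le2\xi^2+2h|\Delta|$. Using third moments again,
$$
\mathbb Ex_j^2[e]_h^2\le2\sigma^2+2hr\le V:=4(\sigma^2+r^2)/\gamma .
$$

**Update.** Let $\lambda=\gamma^2r^2/(2R)$ in the $\ell_1$ case, and $\lambda=\gamma r/(2\sqrt s)$ in the sparse case. Estimate each $G_j$ by the median of $\lceil8(\log(ed)+t')\rceil$ block means, with blocks of size $\lceil4V/\lambda^2\rceil$. By Chebyshev's and Hoeffding's inequalities, $\|\hat G-G\|_\infty\le\lambda$ with probability at least $1-e^{-t'}$.

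Let $\theta^+=\mathcal S_\lambda(\theta+\hat G)$, where $\mathcal S_\lambda(a)=a-[a]_\lambda$ is soft thresholding. This map is nonexpansive, and $|\mathcal S_\lambda(a+b)-a|\le\min(|a|,2\lambda)$ whenever $|b|\le\lambda$. Since $\theta+\hat G=\theta_*+(\hat G-G)+(G-v)$,
$$
\|\theta^+-\theta_*\|_2\le(1-2\gamma)r+\Big(\sum_j\min(\theta_{*j}^2,4\lambda^2)\Big)^{1/2}\le(1-\gamma)r .
$$

**Iteration.** Fix a target accuracy $\epsilon$. Start from $0$, use the radii $r_k=(1-\gamma)^kr_0$, and stop at the first index $N$ with $r_N\le\epsilon$. At step $k<N$, take $t'=t+N-k$. The failure probabilities sum to at most $e^{-t}$.

Step $k$ uses at most $C(\Lambda+N-k)(\sigma^2+r_k^2)/\lambda_k^2$ samples, and $r_k>\epsilon(1-\gamma)^{-(N-1-k)}$. Summing over $k$, the total in the two cases is at most
$$
C\Lambda R^2(\sigma^2\epsilon^{-4}+\epsilon^{-2})\qquad\text{and}\qquad C\Lambda s(\sigma^2+r_0^2)\epsilon^{-2},
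$$
respectively. This is at most $n$ when $\epsilon^2$ is the claimed bound with a large enough constant. Each sample is processed once, at cost $O(d)$. ∎

## 5. Proof of Theorem 3

We turn a planted submatrix into data in which a few rows cancel the mean of the others. We then show that these data are statistically indistinguishable from an uncontaminated logistic sample. In that sample, the exceptional rows are explained by rare large covariates, hidden among decoy columns.

### 5.1 The reduction

Let $A$ be an $n\times n'$ matrix of fair bits, $n'\le n^2$, with an all-ones block on $B\times S$. The null case is $B=S=\emptyset$. Fix $p$ and $\gamma>0$, and put $L=3\sqrt p$. Choose parameters $k,m,q,M,b$ satisfying
$$
|B|\le k\le\sqrt n,\quad n^{3/4+\gamma}\le m\le n,\quad n^{-O(1)}\le q\le1/n,\quad0<b\le n^{-1/2},\quad bM\ge\log n+\frac{4|B||S|}n.\tag{8}
$$
Define
$$
\nu=\frac{n^{-1/4}}k,\qquad\varepsilon=\nu|B|\le n^{-1/4},\qquad c_0=\frac1{\sqrt{\nu n}\log^2n},\qquad a=c_0\varepsilon .
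$$
Then
$$
ac_0|S|=\frac{|B||S|}{n\log^4n},\qquad a^2|S|=\frac{\varepsilon|B||S|}{n\log^4n}.\tag{9}
$$
Put $h=\lceil1/\gamma\rceil$, $\Xi=11(2/q)^h$ and $d_0=\lceil n^3\Xi\rceil$. The dimension is $d=n'+d_0=n^{O(1)}$, and we call the last $d_0$ coordinates decoys. Let $\chi$ equal $\pm1$ with probability $q/2$ each, and $0$ otherwise.

**Target models.** For a set $J$ of $m$ decoys, let $\beta=a1_S+b1_J$. Draw $N\sim\mathrm{Bin}(|B|,\nu)$ and an independent uniform $I\in J$, and set
$$
V_0=1\{1\le N\le4\}\,(Me_I-c_0N1_S).
$$
Let $V=-V_0$ with conditional probability $(1+e^{2\langle\beta,V_0\rangle})^{-1}$, and $V=V_0$ otherwise. Let $U$ have independent entries distributed as $M\chi$ on the decoys outside $J$, and zeros elsewhere. Let $\zeta\sim N(0,I_d)$, and let $y$ be a uniform sign. With $V,U,\zeta,y$ independent, put
$$
z=\beta+V+U+\zeta,\qquad x=yz/L .
$$
Call the law of $(x,y)$ $\mathsf P_J$. The null model $\mathsf P_0$ is defined in the same way with $J=\emptyset$ and $\beta=V=0$.

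**Lemma 3.** These are logistic models with $\theta_*=2L\beta$. They satisfy $\mathbb Ex=0$ and $\mathbb E|\langle x,v\rangle|\ge\|v\|_2/(4\sqrt p)$. The same holds if $V$ is multiplied by an independent Bernoulli variable.

*Proof.* By construction, $u\mapsto\mathbb P(V=u)e^{-\langle\beta,u\rangle}$ is even, with or without the Bernoulli factor. The vector $U$ is symmetric and orthogonal to $\beta$. Hence $\omega(u)=\mathbb P(V+U=u)e^{-\langle\beta,u\rangle}$ is also even.

With $\varphi$ the standard Gaussian density, $z$ has density
$$
f(z)=e^{\langle\beta,z\rangle-\|\beta\|_2^2/2}\sum_u\omega(u)\varphi(z-u).
$$
The sum is even in $z$. So the odds of $y=1$ given $x$ are $f(Lx)/f(-Lx)=e^{2L\langle\beta,x\rangle}$.

The independent sign $y$ gives $\mathbb Ex=0$. The Gaussian component gives $\mathbb E|\langle z,v\rangle|\ge\sqrt{2/\pi}\,\|v\|_2\ge\frac34\|v\|_2$. ∎

**Lemma 4.** There is a randomized polynomial-time map, not using $B$ or $S$, whose output on $A$ is within total variation $o(1)$ of

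- $\mathsf P_0^{\otimes n}$ in the null case;
- the mixture of $\mathsf P_J^{\otimes n}$ over a uniform $J$ in the planted case.

*Proof.* **Step 1: Gaussian entries.** Let $\mu=1/\log n$, $f_1(u)=\min(1,\frac12e^{\mu u-\mu^2/2})$ and $f_0=1-f_1$. Replace each bit $\iota$ by a draw from the density proportional to $f_\iota\varphi$, using at most $n$ rounds of rejection sampling.

The cap at 1 is active only for $u>\log2\cdot\log n$. This region has probability $n^{-\omega(1)}$ under $N(\mu,1)$. So, up to total variation $n^{-\omega(1)}$, a one becomes $N(\mu,1)$ and a fair bit becomes $N(0,1)$. At total cost $o(1)$, we obtain $Y=\mu1_B1_S^\top+G$, where $G$ is a standard Gaussian matrix.

**Step 2: mixing rows.** Let $w=\sqrt{\nu n}\log n$. Draw the $n\times n$ matrix $W_{il}=(\nu-b_{il})/w$, where the $b_{il}$ are independent $\mathrm{Ber}(\nu)$ variables. Since $\nu n\ge n^{1/4}$, the matrix Bernstein inequality [16] gives
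$$
\mathbb P(\|W\|>1)\le2n\exp\Big(-\frac{w^2/2}{\nu n+w/3}\Big)=o(1).
$$
If $\|W\|>1$, output anything. Otherwise form $WY+(I-WW^\top)^{1/2}G'$, with a fresh standard Gaussian matrix $G'$.

Given $W$, this is $\mu W1_B1_S^\top$ plus a standard Gaussian matrix. So, up to $o(1)$, its rows are independent copies of $(a-c_0N)1_S$ plus standard Gaussian noise.

**Step 3: decoys.** Append $d_0$ columns with independent entries distributed as $M\chi+N(0,1)$. Write $\Pi$ for the law of one such column, and $z_i$ for the resulting rows. Output $(y_iz_i/L,y_i)$ with independent uniform signs $y_i$. This proves the null case.

**Step 4: the planted case.** Consider a sample from the target mixture. The probability that some $N_i\ge5$ is at most $n\varepsilon^5=o(1)$. By (8) and (9), $\langle\beta,V_0\rangle\ge\log n$ whenever $V_0\ne0$. So the probability that any nonzero $V_0$ is flipped is at most $1/n$.

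At cost $o(1)$, we may therefore replace $V$ by $1\{N\ge1\}Me_I-c_0N1_S$. The first $n'$ columns then have exactly the law described in Step 2.

Generate $J$ by a uniform injection of $[m]$ into the decoys, and each $I_i$ from a uniform label in $[m]$. Let $E_l$ be the set of rows with $N_i\ge1$ and label $l$. Each $|E_l|$ is binomial with mean at most $n^{-\gamma}$. Thus
$$
\mathbb P(\max_l|E_l|>h)\le mn^{-\gamma(h+1)}=o(1).
$$

Condition on the first $n'$ columns and on sets $E_l$ of size at most $h$. The decoy block then has $m$ columns with laws $Q_l=N(b\mathbf1+M1_{E_l},I_n)$ at uniform distinct positions. The remaining columns have law $\Pi$. As measures,
$$
\Pi\ge(q/2)^h(1-q)^n\,N(M1_{E_l},I_n).
$$
Since $(1-q)^n\ge1/4$,
$$
\int(dQ_l/d\Pi)^2\,d\Pi\le4(2/q)^he^{nb^2}\le\Xi .
$$

Suppose one uniformly chosen column among $D$ independent $\Pi$-columns is replaced by a $Q_l$-column. The likelihood ratio is an average of $D$ independent copies of $dQ_l/d\Pi$. So the law changes by at most $\sqrt{\Xi/D}$ in total variation.

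Inserting the $m$ columns one at a time costs at most $m\sqrt{\Xi/(d_0-m)}=o(1)$. The conditional law of the decoy block is therefore within $o(1)$ of $\Pi^{\otimes d_0}$, which is the law produced in Step 3. ∎

**From estimation to testing.** Suppose an estimator has squared error at most $\delta_n$, with probability at least $2/3$, under $\mathsf P_0^{\otimes n}$ and every $\mathsf P_J^{\otimes n}$. Suppose also that $\delta_n=o(a^2|S|)$. Apply it to the output of Lemma 4, and reject the null when $\|\hat\theta\|_2^2>\delta_n$.

In the null case $\theta_*=0$. In the planted case $\|\theta_*\|_2^2\ge a^2|S|>4\delta_n$ for large $n$. So the two error probabilities sum to at most $2/3+o(1)$. It remains to choose the parameters.

### 5.2 Proof of part (a)

Here $1/p=1/2+20\gamma$, so $\gamma<1/40$. Split the $2n$ vertices into two fixed halves, and let $A$ record the edges between them. Let $k=\lfloor n^{1/2-\gamma}\rfloor$. In the planted case, both parts $B,S$ of the clique have size in $[k/3,k]$ with probability $1-o(1)$. Condition on such $B,S$, and take
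$$
m=\lceil n^{3/4+\gamma}\rceil,\qquad M=\sqrt m\,n^{1/(4p)},\qquad q=M^{-2},\qquad b=\frac{2\log n}M .
$$
Since $M\asymp n^{1/2+11\gamma/2}$, conditions (8) hold for large $n$.

*Size of the signal.* By (9),
$$
a^2|S|\asymp n^{-1/4-2\gamma}/\log^4n,\qquad a|S|\le n^{1/8}.
$$
Also $mb=O(n^{1/4-9\gamma/2}\log n)$ and $mb^2=o(1)$. Hence $\|\theta_*\|_2=o(1)$, and $\|\theta_*\|_1\le R:=n^{1/4-4\gamma}$ for large $n$.

*Moments.* Let $v$ be a unit vector. Then $\|\langle U+\zeta,v\rangle\|_{L_2}\le\sqrt2$. Moreover, $\mathbb Ev_I^2\le1/m$ and $c_0^2|S|\le n^{1/4}$. Therefore
$$
\|\langle V,v\rangle\|_{L_p}\le\varepsilon^{1/p}\big(M/\sqrt m+4c_0\sqrt{|S|}\big)\le1+4n^{1/8-1/(4p)}=1+o(1).
$$
So $\|\langle z,v\rangle\|_{L_p}\le3\le L$. By Lemma 3, all the target models belong to $\mathcal L_p$.

The supposed error bound is $\delta_n=O(n^{-1/4-3\gamma}\sqrt{\log n})=o(a^2|S|)$. This contradicts PC. ∎

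### 5.3 Proof of part (b)

Let $A$ be the BPC matrix, and take
$$
k=\lfloor n^{0.4}\rfloor,\quad\gamma=1/20,\quad m=\lceil n^{0.8}\rceil,\quad M=n,\quad q=n^{-2p},\quad b=n^{-0.8}.
$$
Conditions (8) hold for large $n$. By (9), $a^2|S|\asymp n^{-0.15}/\log^4n$ and $a|S|\le n^{0.275}$. Also $mb\le2$. Hence
$$
\|\theta_*\|_2=o(1),\qquad\|\theta_*\|_1\le R:=n^{0.3},\qquad\|\theta_*\|_0\le s:=2m .
$$
With $t=n^{0.8}$, the supposed error bound is $\delta_n=O(n^{-0.16}\log n)=o(a^2|S|)$.

Let $\mathsf P_J'$ be the model in which $V$ is multiplied by an independent $\mathrm{Ber}(n^{-2p})$ variable. By Lemma 3, it has the same $\theta_*$ as $\mathsf P_J$.

Fix a unit vector $v$. Since $\|V\|_2\le2n$, the thinned vector contributes at most $2/n$ to $\|\langle z,v\rangle\|_{L_p}$. Rosenthal's inequality gives
$$
\|\langle U,v\rangle\|_{L_p}\le C_pM(q^{1/2}+q^{1/p})=o(1).
$$
The Gaussian part contributes at most $\sqrt p$. So $\mathsf P_0$ and all the $\mathsf P_J'$ belong to $\mathcal L_p$, and the estimator fails on each with probability at most $e^{-t}$.

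Couple $\mathsf P_J^{\otimes n}$ and $(\mathsf P_J')^{\otimes n}$ by this thinning. With probability $1-o(1)$, at most $2n^{3/4}$ of the $V_i$ are nonzero. Given such a sample, thinning leaves it unchanged with probability at least $\exp(-4pn^{3/4}\log n)$. Therefore
$$
\mathsf P_J^{\otimes n}(\text{failure})\le o(1)+\exp(4pn^{3/4}\log n-n^{0.8})=o(1).
$$
The test of Section 5.1 now contradicts BPC. ∎

## 6. Proof of Proposition 4

Let $f(z)=\tanh(z/2)$, so that $\mathbb E[y\mid x]=f(\langle x,\theta_*\rangle)$. Take $\operatorname{sign}(0)=1$. Let $\hat\theta$ minimize, over $s$-sparse $\theta$ in the unit ball,
$$
D(\theta)=\sup_{\|v\|_0\le2s}\big|\mathbb E_n(f(\langle x,\theta\rangle)-y)\operatorname{sign}\langle x,v\rangle\big| .
$$

Halfspaces with $2s$-sparse normals form a union of at most $d^{2s}$ classes, each of VC dimension at most $2s+1$. By Sauer's lemma, their sign functions, and products of two of them, have VC dimension $O(s\log(ed))$. Also $f(z)=\frac12\int_{-1}^1\operatorname{sign}(f(z)-u)\,du$.

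The VC and bounded-difference inequalities therefore show that, with probability at least $1-e^{-t}$, every average in the definition of $D$ is within
$$
\delta=C\sqrt{(s\log(ed)+t)/n}
$$
of its mean, uniformly in $\theta$ and $v$.

Let $\theta_0$ be the best $s$-term approximation of $\theta_*$. Since $f$ is $\frac12$-Lipschitz, $D(\hat\theta)\le D(\theta_0)\le\delta+\frac12\|\theta_0-\theta_*\|_2$. Take $v=\hat\theta-\theta_0$. By monotonicity of $f$, with expectation over a fresh $x$,
$$
\mathbb E|f(\langle x,\hat\theta\rangle)-f(\langle x,\theta_0\rangle)|\le D(\hat\theta)+D(\theta_0)+2\delta\le4\delta+\|\theta_0-\theta_*\|_2 .
$$
Both arguments of $f$ lie in $[-T,T]$ outside an event of probability $2/T$. By Hölder's inequality, the left side is at least
$$
f'(T)\Big(\frac1{4\sqrt p}-(2/T)^{1-1/p}\Big)\|v\|_2 .
$$
Choosing $T$ large in terms of $p$ and applying the triangle inequality completes the proof. ∎

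## 7. Scope

Theorems 1 and 2 and Proposition 4 are unconditional. Their constants, including the dependence on the curvature of $g$, are not optimized. Theorem 3 is conditional on the stated conjectures and is proved for logistic regression. It determines the moment threshold for the class of models (1), but not for each family separately. For the general noise of Theorem 2, I do not determine whether fewer than three moments suffice in polynomial time.
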